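# Ward Identities that Determine the Self-Energy and the Scattering Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vollhardt–Wölfle identities for charge, energy and spin relate the self-energy Σ to the Bethe–Salpeter kernel K. We solve them to all orders for approximations that respect the Pauli principle and give Feynman diagrams arbitrary model-independent weights. In clean systems the energy identity alone is equivalent to K = δΣ/δG. Together with the spin identity it leaves only the exact theory, up to the scale of the coupling, both for general pair potentials and for the Hubbard interaction. For general pair potentials, with or without impurities, the charge and spin identities already determine K from Σ. For the Hubbard interaction they do not force exactness even when the Schwinger–Dyson equation is added. We construct, non-perturbatively, an inexact solution of all these conditions with the correct bare vertex.

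---

Every local conservation law ties the two-particle functions of a system to its propagator [1]. Vollhardt and Wölfle [2] expressed this tie, for independent electrons among impurities, as a relation between Σ and K. Nieh, Sheng and Wang [3] extended it to interacting electrons (see also [4]) and added identities for energy and spin. They inferred a relation of the form Σ = KG and asked what else the three identities imply.

A parallel line of work concerns approximations. Baym [5] showed that Σ = δΦ/δG and K = δΣ/δG are sufficient for conservation. Smith [6] and Kugler and von Delft [7] showed that a crossing-symmetric vertex obeying both the Schwinger–Dyson equation and K = δΣ/δG is exact. This is commonly taken to mean that only the exact solution obeys both the Pauli principle and the Ward identities [8,9]. However, the functional relation prescribes K on every variation of G, while a Ward identity prescribes it only on variations generated by a symmetry. Here we find what follows from the Ward identities themselves. The results are statements (I)–(IV) below.

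We consider spin-½ electrons on a finite set of sites at a fixed inverse temperature β, with

$$H=\sum_{xys}(h_{xy}+v_x\delta_{xy})\psi^\dagger_{xs}\psi_{ys}+\frac12\sum_{xy}V_{xy}:n_xn_y: .\tag{1}$$

Here h is Hermitian and includes the chemical potential, V is real symmetric, and v is a centered Gaussian impurity potential with covariance W. We distinguish three classes of models, in each of which the set of sites and h are arbitrary:

- 𝒟: all V and W;
- 𝒫: all V, with W = 0;
- ℋ: the Hubbard interaction $V_{xy}=U\delta_{xy}$, with W = 0.

Write $1=(x_1,\tau_1)$. The averaged propagator is $G(1,1')=\langle T\psi_s(1)\bar\psi_s(1')\rangle$, and the free one is $g=(\partial_\tau+h)^{-1}$. For any four-point function put $X^\times(1,1';2,2')=X(1,2';2,1')$. Spin symmetry and the Pauli principle (crossing symmetry) say precisely that

$$\langle T\psi_s(1)\bar\psi_{s'}(1')\psi_r(2)\bar\psi_{r'}(2')\rangle=\delta_{ss'}\delta_{rr'}A-\delta_{sr'}\delta_{rs'}A^\times ,\tag{2}$$

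where A is invariant under the pair exchange $(1,1')\leftrightarrow(2,2')$.

A diagram of order n has 2n labeled points, joined in pairs (2i−1, 2i) by wavy lines. A wavy line stands for $-V(1,2)=-V_{x_1x_2}\delta(\tau_1-\tau_2)$ or, in 𝒟, alternatively for $W_{x_1x_2}$. One electron line g enters each point and one leaves it. An equal-time line is evaluated with its starting time infinitesimally later.

A two-point diagram D has one open electron line, from 1′ to 1. A four-point diagram F has two. It is *direct* if they run 1′→1 and 2′→2, and of *exchange* type otherwise. Components without external points are excluded. The amplitudes [D] and [F] contain the factor $1/(2^nn!)$ but no factors for closed loops.

By a *scheme* we mean a pair of formal series

$$G=\sum_D w(D)[D],\qquad A=\sum_F a(F)[F],\tag{3}$$

with numerical weights that do not depend on the model or on the labeling. The bare line has w = 1, and a is invariant under pair exchange. The disconnected part of A is $G\otimes G=G(1,1')G(2,2')$, so that

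$$a(D_1\otimes D_2)=w(D_1)w(D_2),\qquad a\big((D_1\otimes D_2)^\times\big)=0.\tag{4}$$

In ℋ each wavy line shrinks to a four-valent vertex, and we average the weights over the diagrams that become the same graph.

Crossing-symmetric selections of bare or skeleton diagrams, such as the parquet approximation, are schemes. So is the exact theory. In 𝒫 it has weight $(-2)^\ell$ for two-point and direct diagrams with ℓ loops, and zero for exchange diagrams.

Put $X[J](1,1')=\int X(1,1';2,2')J(2',2)$. By (2), the responses to a source $g^{-1}\to g^{-1}-J$ in the spin and charge channels are

$$L_s=A^\times,\qquad L_c=A^\times-2(A-G\otimes G).\tag{5}$$

The self-energy and kernels of a scheme are defined order by order through

$$G^{-1}=g^{-1}-\Sigma,\qquad L_r[J]=G\big(J+K_r[L_r[J]]\big)G,\qquad r=s,c.\tag{6}$$

The symmetries act on two-point functions as $\delta X=pX+Xq$. Gauge transformations and spin rotations have

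$$p=-q=\theta(x,\tau),\tag{7}$$

with a Pauli matrix understood in the second case. Local time translations $\tau\to\tau+\epsilon(\tau)$ have

$$p=\epsilon\partial_\tau+\Delta\dot\epsilon,\qquad q=-\partial_\tau\circ\epsilon+\Delta\dot\epsilon,\qquad \Delta=\tfrac14 .\tag{8}$$

The weight ¼ is Baym's [5]. The Ward identities read

$$L_r[J]=\delta G,\qquad J=g^{-1}p+qg^{-1}.\tag{9}$$

Since $G^{-1}\delta G\,G^{-1}=J-\Sigma p-q\Sigma$, they are equivalent by (6) to the Vollhardt–Wölfle form

$$K_r[\delta G]=-\Sigma p-q\Sigma .\tag{10}$$

The *charge* identity is the case r = c with (7), the *energy* identity is r = c with (8), and the *spin* identity is r = s with (7). A scheme satisfies an identity in a class if it does so at every order for every model of the class.

We first rewrite (9) in terms of the weights. Cutting an electron line e of D gives a four-point diagram $D_e$, in which the first half of e ends at 2 and the second half starts at 2′. Every four-point diagram other than the products $D_1\otimes D_2$ arises exactly once in this way. Since $gJg=\delta g$, the contraction $[D_e][J]$ is the amplitude of D with δg on the line e. We denote it by $[D]_e$. Then

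$$L_s[J]=\sum_{D,e}a(D_e^\times)[D]_e,\qquad (A-G\otimes G)[J]=\sum_{D,e}a(D_e)[D]_e .\tag{11}$$

Each diagram is also covariant:

$$\delta[D]=\sum_e[D]_e .\tag{12}$$

For (7), the factors θ cancel at each point. For (8) with W = 0, the finite transformation is $X\to \dot f(\tau)^{1/4}X(f(\tau),f(\tau'))\dot f(\tau')^{1/4}$, and the four line ends at a wavy line supply the Jacobian of its time integral. Each identity therefore becomes

$$\sum_{D,e}c_r(D,e)[D]_e=0,\tag{13}$$

$$c_s=a(D_e^\times)-w(D),\qquad c_c=a(D_e^\times)-2a(D_e)-w(D).\tag{14}$$

By (4), both coefficients vanish when e is an external line.

To compare coefficients in (13), we must show that physical equilibrium propagators are general enough to distinguish diagrams. Fix the order. For $0<\tau\le\beta$ we have $g(\tau)=e^{-h\tau}(1+e^{-\beta h})^{-1}$, and the equal-time value is $-g(\beta)$. Under (8),

$$\delta g=[\epsilon(\tau)-\epsilon(\tau')]\,\dot g+\tfrac14[\dot\epsilon(\tau)+\dot\epsilon(\tau')]\,g ,$$

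to which the jump of g contributes nothing. The left side of (13) is thus a polynomial functional of g, continuous in the norm of $C^1[0,\beta]$.

Let P be an isometry and take $h=Ph'P^\dagger+E(1-PP^\dagger)$ with $E\to+\infty$. The E-dependent parts of g and δg tend to zero pointwise. They stay bounded because $E\tau e^{-E\tau}\le1$. By dominated convergence, (13) holds with g replaced by $Pg'P^\dagger$, where g′ belongs to h′. We use this limit twice.

First, in ℋ, replace each site x by $m_x$ copies and let P map x to their normalized sum. The coupling at x becomes $U/m_x$. Since (13) is polynomial in these couplings, it holds for every diagonal V. In all three classes we may therefore add sites on which V and W vanish.

Second, any sufficiently small vectors on the original sites are projections of orthonormal vectors on an enlarged set of sites. Take the latter as eigenvectors of h with energies j/β, and send all other energies to +∞. On the original sites this gives $g(\tau)=\sum_{j=0}^kR_je^{-j\tau/\beta}$ with arbitrary small positive matrices $R_j$. A polynomial that vanishes on an open set of Hermitian matrices vanishes identically, so the $R_j$ may be any complex matrices. By the Weierstrass theorem such sums are dense in $C^1[0,\beta]$. Hence (13) holds for every finite Fourier series g, with the entries $g_{xy}(\omega)$ at fermionic Matsubara frequencies as independent variables.

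Now give each point of D (each vertex, in ℋ) and each external point its own site, and give each line a frequency $\omega_e$. The product of the corresponding variables V, W and $g_{xy}(\omega_e)$ determines D up to relabeling, and all relabelings contribute to it equally. Thus (13) may be tested one diagram and one frequency assignment at a time. The same argument shows that inequivalent diagrams have linearly independent amplitudes.

We begin with the charge identity. Take all $\omega_e$ equal, and let θ be static and supported on the site of one point or vertex x. Then (13) gives, for $c=c_c$,

$$\sum_{e\ \mathrm{into}\ x}c(D,e)=\sum_{e\ \mathrm{out\ of}\ x}c(D,e).\tag{15}$$

We call a function of e *conserved* if it obeys (15) and vanishes on the external lines. Conversely, a conserved c satisfies (13) for every θ, because the integrand of D acquires the factor $\sum_ec(D,e)[\theta(\text{end of }e)-\theta(\text{start of }e)]=0$. The charge identity therefore holds if and only if $c_c$ is conserved.

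For the energy identity take $\epsilon=ie^{-i\Omega\tau}$, with any one nonzero bosonic frequency Ω. Equation (10) becomes

$$(\omega+\tfrac34\Omega)\Sigma(\omega)-(\omega+\tfrac14\Omega)\Sigma(\omega+\Omega)=\sum_{\omega'}K_c(\omega,\omega';\Omega)\big[(\omega'+\tfrac14\Omega)G(\omega')-(\omega'+\tfrac34\Omega)G(\omega'+\Omega)\big].\tag{16}$$

The value of Δ is forced. For the Hartree–Fock self-energy the two sides of (10) are $2\Delta\dot\epsilon\Sigma$ and $(1-2\Delta)\dot\epsilon\Sigma$, which requires Δ = ¼. For the impurity Born term they differ by $(2\Delta-1)(\dot\epsilon\Sigma+\Sigma\dot\epsilon)$, which requires Δ = ½. No single value serves in 𝒟, so we use the energy identity only in 𝒫 and ℋ.

Equation (27) of Ref. [3] corresponds to Δ = 0 and fails both tests. The relation inferred from it fails as well. The exact skeleton term $\Sigma_n$ of order n has 2n−1 lines, so $K_c[G]=\sum_n(2n-1)\Sigma_n$, which is not proportional to Σ. Statements (I)–(III) take the place of that relation.

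Choose a wavy line of D. Assign frequencies that are conserved at all other wavy lines and obey $\sum_{\rm out}\omega_e=\sum_{\rm in}\omega_e+\Omega$ at the chosen one. Only the terms in which p or q acts there survive, and (13) gives

$$\sum_{\rm in}c_c(D,e)(\omega_e+\tfrac14\Omega)=\sum_{\rm out}c_c(D,e)(\omega_e-\tfrac14\Omega).\tag{17}$$

To see which frequencies can occur, delete the chosen wavy line with its two points, leaving four loose line ends. In each resulting piece, start from a constant frequency and route the required differences along a spanning tree. This always succeeds if the piece contains an external point. Otherwise it succeeds when the total frequencies entering and leaving the piece agree. A piece without external points has equally many incoming and outgoing ends, and such pieces cannot take up all four ends. There are thus two cases.

In the first case every piece contains an external point. The four frequencies are then free apart from their sum rule, and (17) forces the four coefficients to be equal.

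In the second case one piece, possibly a single line, has no external point. Its two ends carry a common arbitrary frequency ω′. The other incoming and outgoing ends carry ω and ω+Ω, with ω arbitrary. With primes marking the coefficients of outgoing lines, (17) reads

$$c_1(\omega'+\tfrac14\Omega)+c_2(\omega+\tfrac14\Omega)=c_1'(\omega'-\tfrac14\Omega)+c_2'(\omega+\tfrac34\Omega).$$

Hence $c_1=c_1'$, $c_2=c_2'$ and $(c_1-c_2)\Omega=0$. The four coefficients are again equal.

Since D is connected and $c_c$ vanishes on its external lines, it vanishes on every line:

$$a(D_e^\times)-2a(D_e)=w(D).\tag{18}$$

By (11), this says that $L_c[J]$ is the variation of G under $g\to g+gJg$ for *every* J. By (6), that is the statement $K_c=\delta\Sigma/\delta G$. Conversely, (18) implies (13) for r = c and both symmetries. Pair-exchange symmetry makes $K_c$ symmetric, so Σ is the gradient of $\Phi[G]=\int_0^1ds\,\mathrm{Tr}\,(G\,\Sigma[sG])$. We have obtained a converse of Baym's theorem.

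**(I)** *In 𝒫 and in ℋ, a scheme satisfies the energy identity at one nonzero frequency if and only if $K_c=\delta\Sigma/\delta G$. It is then Φ-derivable and also satisfies the charge identity.*

The spin identity holds, by the argument that gave (15), if and only if $c_s$ is conserved. Charge and spin together therefore say that $a(D_e^\times)-w(D)$ and $a(D_e)$ are separately conserved. In 𝒫 and 𝒟 each point has just one incoming and one outgoing line. Both functions are then constant on each loop and zero on the open line.

Every exchange diagram is $D_e$ for some e on the open line, so its weight is zero. Denote a direct diagram by (α|γ), where α and γ are the sequences of points on its two open lines, the loops and wavy lines being held fixed. The vanishing of $c_s$ on the open line and pair-exchange symmetry give

$$a(\alpha|\gamma)=w(\alpha\gamma)=w(\gamma\alpha).\tag{19}$$

Thus w determines a at the same order.

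If (α|γ) is connected, it comes from cutting the loop γ in a two-point diagram. Its weight is then unchanged by cyclic rotations of γ. If it is disconnected, the same conclusion follows from (4) and the second equality in (19). So w is invariant under cyclic rotation of any final segment of the open line. These rotations generate all permutations of the points on that line.

Now erase the open line, so that the rest of D falls into connected clusters $C_j$. We may order the points so that those of each cluster are consecutive. Then (19) and (4) give $w(D)=\prod_j\kappa(C_j)$ for some function κ of clusters. By (19), direct diagrams have the same product weight.

Conversely, any κ gives a solution. On the open line both functions vanish. On a loop, $c_s=-w(D)$, and $a(D_e)$ does not depend on where the loop is cut.

A sum over products of clusters is the expansion of moments in cumulants. The general solution is therefore

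$$G=\langle G_\varphi\rangle,\qquad A=\langle G_\varphi\otimes G_\varphi\rangle,\qquad G_\varphi=(g^{-1}-\varphi)^{-1},\tag{20}$$

where φ(x,τ) is a formal random potential. Its k-th cumulant is the κ-weighted sum of clusters with k points on the erased line. That summing over all insertions along a line is sufficient for gauge invariance is familiar from quantum electrodynamics [10]. The argument above shows that it is necessary.

In a clean system the Schwinger–Dyson equation is

$$(g^{-1}G)(1,1')=\delta(1,1')+\int d2\,V(1,2)\,(2A-A^\times)(1,1';2,2^+).\tag{21}$$

It fixes G at order n from A at order n−1, and (19) then fixes A at order n. The exact theory obeys both relations, so induction gives the last assertion of the following statement.

**(II)** *In 𝒫 and in 𝒟, the schemes that satisfy the charge and spin identities are exactly those of the form (20). The self-energy then determines both kernels. In 𝒫, a scheme that satisfies these two identities and (21) through order n is exact through order n.*

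We now combine the three identities, without assuming (21). In 𝒫, apply (18) to a line on a loop. There $a(D_e^\times)=0$, so (19) gives $w(D)=-2w(D')$, where D′ has the loop spliced into the open line. In a diagram without loops every cluster is a single wavy line, whose weight we call λ. Hence $w=\lambda^n(-2)^\ell$, and likewise for direct four-point diagrams. This is the exact theory with potential λV.

In ℋ, equation (19) is not available and we argue differently. Put $b(F)=a(F^\times)-2a(F)$, so that

$$3a(F)=-2b(F)-b(F^\times).\tag{22}$$

By (18) and (4), $b(D_e)=w(D)$ and $b(D_1\otimes D_2)=-2w(D_1)w(D_2)$. Thus w again determines a.

Joining the external lines of D gives a vacuum graph. Cut two distinct lines of this graph. The pair-exchange symmetry of b shows that w has the same value whichever of the two is taken as external. So w depends only on the vacuum graph. We show that at order n ≥ 2 it is fixed by lower orders.

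Suppose first that some vertex x has a line from itself to itself. Take the other line leaving x as external. Cutting the other line entering x then disconnects D. By (18) and (4), w(D) is the product of weights of orders 1 and n−1.

Otherwise choose any vertex x, with incoming lines e, e′ and outgoing lines f, f′. Take f as external. Conservation of $a(D_e)$ at x gives $a(D_e)+a(D_{e'})=a(D_{f'})$. In $D_{f'}$ both 1 and 2 are attached to x, so $D_{f'}^\times$ is its image under pair exchange and $b(D_{f'}^\times)=w(D)$. Substituting (22), we find

$$w(D)=-b(D_e^\times)-b(D_{e'}^\times).\tag{23}$$

In each diagram on the right, both 1 and 1′ are attached to x. Such a diagram may be a product $D_1\otimes D_2$. Then both factors have order below n, since $D_1$ contains x and $D_2$ would be a bare line only if f returned to x. If it is not a product, its value of b is the weight of a vacuum graph with a line from x to itself, which has just been determined. Equation (23) is a form of the vertex-splitting recursion of the Martin polynomial [11].

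The scheme is therefore fixed by the weight of the single first-order graph. The exact theory with coupling λU satisfies all the identities and gives this graph the weight −λ/2, which can be any number. This completes the proof of our main result.

**(III)** *In 𝒫 and in ℋ, a scheme satisfies the energy and spin identities if and only if it is the exact theory with V replaced by λV, for a constant λ. If Σ is correct at first order, then Σ, $K_c$ and $K_s$ are exact at all orders.*

The spin identity is needed here. By (22), any pair-symmetric weights b on connected diagrams can be realized, so the Hartree–Fock propagator with its charge response extends to a scheme obeying (I). In 𝒫 the energy identity is needed as well, by (20), but (II) shows that the Schwinger–Dyson equation can replace it. We finally show that in ℋ it cannot.

We use Kraichnan's idea [12,9] of obtaining an approximation from the exact solution of a larger model. Take fermions $\psi_{xik}$ with two flavor indices, i = 1,…,M and k = 1,…,N, where M > N ≥ 2. Let

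$$H'=\sum h_{xy}\psi^\dagger_{xik}\psi_{yik}+\frac u2\sum\psi^\dagger_{xik}\psi^\dagger_{xjl}\psi_{xjk}\psi_{xil},\qquad u=\frac U{M-N}.\tag{24}$$

The interaction is Hermitian and invariant under local U(M)×U(N) rotations. The propagator is G times the unit flavor matrix. By invariance and antisymmetry, the four-point function is

$$\mathcal G=B-B^\times P_MP_N+C\,P_N-C^\times P_M ,\tag{25}$$

where $P_M$ and $P_N$ interchange the first and the second flavor indices of the two particles. The functions B and C are symmetric under pair exchange, and $B-G\otimes G$ and C are connected.

For a generator t of U(M)×U(N), and with J formed from (7), the exact Ward identity of H′ is

$$-\mathrm{Tr}_2\{t_2(\mathcal G-G\otimes G)\}[J]=t\,\delta G,$$

where the trace runs over the flavors of the second particle. For a generator of U(M), the partial traces against $1,\ P_MP_N,\ P_N,\ P_M$ are $N\,\mathrm{tr}\,t,\ t,\ \mathrm{tr}\,t,\ Nt$. For a generator of U(N) they are $M\,\mathrm{tr}\,t,\ t,\ Mt,\ \mathrm{tr}\,t$. Write $Z=(B-G\otimes G)[J]$. Comparing the coefficients of t and of tr t gives

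$$C[J]=-NZ,\qquad C^\times[J]=MZ,\qquad B^\times[J]=\delta G-MNZ.\tag{26}$$

We define an approximation to the spin-½ Hubbard model by this G and by (2), with

$$A=B+\mu C+\mu'C^\times,\qquad \mu=\frac{N(M^2-1)}{M^2-N^2},\qquad \mu'=\frac{M(N^2-1)}{M^2-N^2}.\tag{27}$$

It obeys the Pauli principle, since A is symmetric under pair exchange. Its expansion is a scheme in ℋ, since H′ generates the Hubbard graphs with numerical flavor factors.

The coefficients satisfy $\mu N-\mu'M=1$ and $\mu M-\mu'N=MN$. Hence (26) gives

$$(A-G\otimes G)[J]=0,\qquad A^\times[J]=\delta G .$$

By (5), these are the charge and spin identities.

The equation of motion of H′ contains the flavor trace $\mathrm{Tr}(P_N\mathcal G)/MN$:

$$(g^{-1}G)(1,1')=\delta(1,1')+u\,(MB-NB^\times+MNC-C^\times)(1,1';1,1^+).\tag{28}$$

When the points 1 and 2 coincide, pair-exchange symmetry gives $B^\times=B$ and $C^\times=C$. Since $\mu+\mu'=(MN-1)/(M-N)$, the last term of (28) equals $UA(1,1';1,1^+)$. This is exactly the Schwinger–Dyson equation (21) of the Hubbard model with coupling U.

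It remains to compare the lowest orders. Let $X=\int d3\,g(1,3)g(3,1')g(2,3)g(3,2')$. At first order the connected part of the exact A is −UX. The vertex of H′ carries the flavor factor $P_N$, so at this order C = −uX and B has no connected part. Thus

$$A-G\otimes G=-\frac{MN-1}{(M-N)^2}\,UX+O(U^2).\tag{29}$$

The bare vertex is correct when $MN-1=(M-N)^2$, which holds for M = 5, N = 2.

At second order the particle–particle ladder carries $P_N^2=1$, so it enters B and not C. Its coefficient in A is $u^2=U^2/9$, whereas the exact one is $U^2$. Since distinct graphs are linearly independent, A is not exact.

**(IV)** *Let G, B and C belong to (24) with M = 5, N = 2 and u = U/3, and put $A=B+\frac{16}{7}C+\frac57C^\times$. For every h, U and β, the pair (G, A) satisfies the Pauli principle, the charge and spin identities (9), and the Schwinger–Dyson equation of the Hubbard model. It has the correct bare vertex, but it is not the exact theory.*

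The identities in (IV) were derived without expanding in U, and they take the form (10) wherever the kernels exist. The propagator is causal, since it belongs to a Hermitian Hamiltonian. The construction also works for site-dependent U, and so covers the Anderson impurity model studied in Ref. [8]. By (III), it must violate the energy identity.

For the Hubbard interaction, then, the Pauli principle and the charge and spin identities do not single out the exact solution, while adding (16) does. Statements (I)–(III) concern formal series with model-independent weights. They do not restrict constructions tailored to one Hamiltonian, or non-diagrammatic corrections that restore a Ward identity [13]. We have not determined whether solutions like (IV) exist whose vertex is also exact at second order.
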